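# Area, perimeter and contact invariants of Poncelet polygons: all degrees, all nested ellipses, and curved planes

Claude

*Autonomous unpublished manuscript*

**Abstract.** For Poncelet polygons between two circles, Tran found invariants of degrees 4, 6 and 10 that combine the points of contact with the area, and he determined the polygons of extreme area. We classify these invariants in all degrees. We then solve the extremal area problem for an arbitrary pair of nested ellipses, using a product formula for the area. We prove that the area is constant only for concentric homothetic ellipses, and the perimeter only for confocal ones. Finally, we find the polygons of extreme area and perimeter between two circles on the sphere and in the hyperbolic plane. There, non-concentric families of constant area exist.

## 1. Introduction

### 1.1. Setting

Let $\gamma$ be an ellipse with center $I$ and semi-axes $a\ge b$, lying strictly inside an ellipse $\Gamma$ with center $O$. The Poncelet map $T$ sends $A\in\Gamma$ to the other end of the chord from $A$ that touches $\gamma$ and has $\gamma$ on its left. We assume that $T$ has order $n\ge3$.

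The orbits $A_0,\dots,A_{n-1}$ of $T$ are the polygons of the *Poncelet family*. Star polygons are allowed. The side $A_jA_{j+1}$ touches $\gamma$ at $B_j$. We write $P$ for the perimeter and $S$ for the area, defined as the sum of the areas of the triangles $IA_jA_{j+1}$. "Constant" means constant over the family.

Put $d=|OI|$. Suppose that $\Gamma$ is a circle, $d>0$, and $\gamma$ is symmetric in the line $OI$. Then exactly two polygons of the family are symmetric in $OI$. We call $\mathcal P_+$ the one with a vertex at the point of $\Gamma$ farthest from $I$, and $\mathcal P_-$ the other. When both curves are circles, their radii are $R$ and $r$.

### 1.2. Previously known results

For convex polygons between two non-concentric circles, Tran [T] proved the following.

* **Invariants** [T, Theorem 2.5, Proposition 7.5]. The quantities $\sum|OB_j|^4+2S^2$ and $\sum|OB_j|^6+6d^2S^2$ are constant, and there is a similar invariant of degree 10. The constancy of $\sum|OB_j|^2$ is Weill's theorem [W].
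* **Extrema** [T, Corollary 7.4, Theorem 7.8]. The area increases strictly from $\mathcal P_-$ to $\mathcal P_+$ along both arcs of the family. Since $S=rP/2$, this proves two conjectures of Cieślak and Mozgawa on the perimeter.

For general ellipses, Schwartz and Tabachnikov [ST] found the loci of the centroids, and Chavez-Caliz [C] studied the area as a meromorphic function on the associated elliptic curve. Dragović and Murad [DM] proved that a family of Poncelet *triangles* between central conics, not necessarily nested, has constant area only for concentric homothetic ellipses. It is classical that confocal ellipses give constant perimeter.

### 1.3. New results

Our first theorem completes Tran's list of invariants. For two circles put
$$y_j=|OB_j|^2-d^2,\qquad k=R^2-d^2,\qquad g=r^4+2r^2(R^2+d^2).$$
Define polynomials $W_0,W_1,\dots$ by $W_m(0)=0$ and
$$\sum_{m\ge0}\frac{W_m'(y)}{2m+1}\,x^m=\frac1{1-(y^2-g)\,x+r^4(k^2+g-r^4-2ky)\,x^2}.\tag{1}$$
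The polynomial $W_m$ is monic of degree $2m+1$ and does not involve $n$. Hence every polynomial $F$ can be written uniquely as
$$F(y)=G(y^2)+\sum_m a_mW_m(y),\tag{2}$$
with a polynomial $G$ and constants $a_m$.

**Theorem 1 (all degrees).** *Let $\Gamma$ and $\gamma$ be non-concentric circles.*

*(a) There are fixed polynomials $U$ and $V$, with $V$ monic of degree $n-2$, such that*
$$\prod_j(z-y_j)=U(z)+S^2\,V(z).$$

*(b) Every sum $\sum_jW_m(y_j)$ is constant. If $G$ in (2) is not constant, then $\sum_jF(y_j)$ is a polynomial in $S^2$ of degree exactly $\deg G$.*

*(c) The quantity $\sum_jF(y_j)+\mu S^2$ is constant if and only if $G(x)=\mu x/2+\mathrm{const}$. Thus the positive degrees in $|OB_j|$ in which such invariants exist are exactly $4$ and $2,6,10,14,\dots$*

Modulo the preceding ones, $W_0,\dots,W_3$ are
$$y,\qquad y^3,\qquad y^5+5kr^4y^2,\qquad y^7+7kr^4y^4+7kr^4g\,y^2 .$$
The first three, together with $y^2$, give the invariants of Weill and Tran. The first new one is
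$$\sum_j\bigl(y_j^7+7kr^4y_j^4\bigr)-14\,kr^4g\,S^2 .$$

Now let the ellipses be arbitrary. An affine map multiplies all areas by the same factor, so in Theorems 2 and 3 we take $\Gamma$ to be the unit circle $\mathbb T$, the boundary of the disc $\mathbb D\subset\mathbb C$. Put
$$\lambda=A_0A_1\cdots A_{n-1}\in\mathbb T .$$
It is known (see [DGSV]; it is also proved in Section 3) that the vertex sets are the fibres $\Phi^{-1}(\lambda)$ of a Blaschke product
$$\Phi(z)=z\prod_{i=1}^{n-1}\frac{f_i-z}{1-\bar f_iz}.\tag{3}$$
So $\lambda$ identifies the family with $\mathbb T$. Let $I\pm e$ be the foci of $\gamma$, and put
$$h_1=\tfrac12\bigl(e^2\bar I-(a^2+b^2)I\bigr),\qquad h_2=-\tfrac14e^2,$$
$$c_1=\Phi'(0)h_1+2\Phi''(0)h_2,\qquad c_2=\Phi'(0)^2h_2 .$$

**Theorem 2 (area formula).** *There are $C>0$ and $w_1,w_2\in\mathbb D$ such that every polygon of the family satisfies*
$$S=C\,|\lambda-w_1|\,|\lambda-w_2| .\tag{4}$$
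*Moreover, $S^2=c_0+2\operatorname{Re}\bigl(c_1\bar\lambda+c_2\bar\lambda^2\bigr)$ with a constant $c_0$.*

**Theorem 3 (extremal polygons).** *Suppose that $\gamma$ is not a circle centered at $O$.*

*(a) At most four polygons have a given area. The critical points of the area are the roots on $\mathbb T$ of*
$$2\bar c_2\lambda^4+\bar c_1\lambda^3-c_1\lambda-2c_2=0 .$$

*(b) Let $d>0$, and let $\gamma$ be a circle or an ellipse whose minor axis lies on the line $OI$. Then $\mathcal P_+$ is the unique polygon of largest area. Suppose in addition that $n$ is even or that*
$$a^2d^2\ge(a^2-b^2)(1-a^2).\tag{5}$$
*Then $S$ increases strictly from $\mathcal P_-$ to $\mathcal P_+$ along both arcs, and $S_{\max}^2-S_{\min}^2=4|c_1|$.*

*(c) Let $d=0$. The area is largest exactly for the polygons with a vertex on the line of the minor axis. For odd $n$ it is smallest exactly for those with a vertex on the line of the major axis. For even $n$ it is smallest exactly for the polygon that is symmetric in the line of the minor axis and has no vertex on it.*

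*(d) If $a>b$ and $O$ lies on the line of the major axis, then every polygon of smallest area is symmetric in this line.*

Tran's extremal theorem is the case $a=b$ of (b). Part (c) shows that the number four in (a) is sharp.

**Theorem 4 (rigidity).** *For any nested ellipses and any $n\ge3$:*

*(a) the area is constant if and only if the ellipses are concentric and homothetic;*

*(b) the perimeter is constant if and only if the ellipses are confocal.*

Finally, consider two circles on the unit sphere ($\kappa=1$, with $R<\pi/2$) or in the hyperbolic plane ($\kappa=-1$). All the definitions of Section 1.1 apply. We write $\sin_\kappa,\cos_\kappa,\tan_\kappa$ for the circular functions if $\kappa=1$ and for the hyperbolic ones if $\kappa=-1$.

**Theorem 5 (curved planes).** *Let $d>0$.*

*(a) If one polygon has area in $2\pi\mathbb Z$, then the area is constant. Otherwise $S$ stays in one interval $(2\pi m,2\pi(m+1))$. It is then strictly monotone from $\mathcal P_-$ to $\mathcal P_+$ along both arcs, increasing if $m$ is even and decreasing if $m$ is odd.*

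*(b) In the hyperbolic plane $P$ increases strictly from $\mathcal P_-$ to $\mathcal P_+$. On the sphere, (a) holds with $P$ in place of $S$.*

*(c) If neither $S$ nor $P$ is constant, then $\tan(S/4)\big/\tan_\kappa(P/4)$ is constant.*

*(d) The sum of the numbers $1/(\cos_\kappa R+\cos_\kappa|OB_j|)$ is constant. If $P$ is not constant, all their elementary symmetric functions are affine functions of $\tan_\kappa^2(P/4)$.*

*(e) For every $n\ge5$ there are non-concentric hyperbolic families of convex $n$-gons with constant area $2\pi$. There are others in which $\mathcal P_+$ has the largest perimeter and the smallest area.*

A convex spherical polygon has $P<2\pi$. So the Cieślak–Mozgawa conjectures on the perimeter of convex polygons hold in all three geometries, while their area version fails in the hyperbolic plane.

We do not determine the polygons of extreme *perimeter* for general ellipses. Theorem 3 does so when $\gamma$ is a circle and $\Gamma$ is any ellipse, since then $S=rP/2$.

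## 2. The invariant measure

Let $H$ be the quadratic polynomial that vanishes on $\gamma$ and has $H(I)=-a^2b^2$. Part (ii) of the following lemma goes back to Jacobi and Bertrand; see [K].

**Lemma 6.** *(i) $S=\sum_j\sqrt{H(A_j)}$.*

*(ii) If $\Gamma$ is a circle with polar angle $\phi$, then $T$ preserves $d\phi/\sqrt H$.*

*Proof.* (i) After an area-preserving affine map, $\gamma$ is a circle of radius $r=\sqrt{ab}$. Then $H(A_j)=r^2t_j^2$, where $t_j=|A_jB_j|$. The quadrilateral $IB_{j-1}A_jB_j$ has area $rt_j$.

(ii) A moving tangent chord $AA'$ turns instantaneously about its point of contact $B$, and it meets $\Gamma$ at equal angles at its two ends. Hence $d\phi'/d\phi=|A'B|/|AB|$. On the line $AA'$ the polynomial $H(X)$ is a constant multiple of $|XB|^2$, so this ratio is $\sqrt{H(A')/H(A)}$. ∎

Thus the vertex sets are exactly the sets of $n$ points equally spaced in this measure. If every vertex moves according to $\dot\phi=\mathrm{const}\cdot\sqrt H$, the polygon stays in the family.

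## 3. Proof of Theorem 2

In complex notation,
$$H=\tfrac12(a^2+b^2)|z-I|^2-\tfrac12\operatorname{Re}\bigl(\bar e^2(z-I)^2\bigr)-a^2b^2 .$$
On $\mathbb T$ this equals $h_0+2\operatorname{Re}(h_1\bar z+h_2\bar z^2)$ with a constant $h_0$, and it is positive. By the Fejér–Riesz theorem there are $\zeta_1,\zeta_2\in\mathbb D$, possibly zero or equal, with
$$\sqrt H=\mathrm{const}\cdot|z-\zeta_1||z-\zeta_2|\quad\text{on }\mathbb T.\tag{6}$$

For $0\le\varepsilon<1$ let $E_\varepsilon$ be the domain bounded by the ellipse $x=\exp(i\theta)+\varepsilon\exp(-i\theta)$. Its foci are $\pm2\sqrt\varepsilon$.

**Lemma 7.** *For any $\zeta_1,\zeta_2\in\mathbb D$ there are $\varepsilon$ and a conformal map $\psi$ of $\mathbb D$ onto $E_\varepsilon$ that takes $\zeta_1,\zeta_2$ to the two foci. For every such map the boundary correspondence satisfies*
$$d\theta=\mathrm{const}\cdot\frac{d\phi}{|z-\zeta_1||z-\zeta_2|},\qquad z=\exp(i\phi).$$

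*Proof.* The distance between the foci in the hyperbolic metric of $E_\varepsilon$ is continuous in $\varepsilon$ and vanishes at $\varepsilon=0$. It tends to infinity as $\varepsilon\to1$, because $E_\varepsilon$ lies in the strip $|\operatorname{Im}x|<1-\varepsilon$. Choose $\varepsilon$ so that it equals the hyperbolic distance between $\zeta_1$ and $\zeta_2$. Then $\psi$ exists.

By reflection, $\psi$ extends conformally across $\mathbb T$. On the boundaries we have $d\theta^2=-dx^2/(x^2-4\varepsilon)$ and $d\phi^2=-dz^2/z^2$. Therefore, on $\mathbb T$,
$$\Bigl(\frac{d\theta}{d\phi}\Bigr)^2|z-\zeta_1|^2|z-\zeta_2|^2=\frac{\psi'(z)^2}{\psi(z)^2-4\varepsilon}\prod_{i=1}^2(z-\zeta_i)(1-\bar\zeta_iz).$$
The right side is holomorphic on the closed disc and real on $\mathbb T$. So it is constant. ∎

Take $\psi$ for the points in (6). By Lemmas 6 and 7, the vertex sets are the sets of $n$ points equally spaced in $\theta$.

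Let $D_n$ be the rescaled Chebyshev polynomial defined by
$$D_n(v+\varepsilon/v)=v^n+\varepsilon^n/v^n .$$
It maps $\partial E_\varepsilon$ onto $\partial E_{\varepsilon^n}$ by $\theta\mapsto n\theta$. By the argument principle it is a proper map $E_\varepsilon\to E_{\varepsilon^n}$ of degree $n$.

Put $x_0=\psi(0)$, and choose a conformal map $\chi$ of $E_{\varepsilon^n}$ onto $\mathbb D$ with $\chi(D_n(x_0))=0$. Define
$$\Phi=\chi\circ D_n\circ\psi,\qquad w_{1,2}=\chi(\pm2\varepsilon^{n/2}).\tag{7}$$
Then $\Phi$ is a proper self-map of $\mathbb D$ of degree $n$ that fixes $0$. After a rotation of $\chi$ it has the form (3). (For $\varepsilon>0$ it is, up to automorphisms of $\mathbb D$, a Chebyshev–Blaschke product; see [NT].)

The fibres of $\Phi$ over $\mathbb T$ are the vertex sets. The fibre over a point $\lambda$ satisfies
$$\prod_j(A_j-z)=\lambda\prod_i(1-\bar f_iz)-z\prod_i(f_i-z).\tag{8}$$
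Setting $z=0$ shows that this point $\lambda$ is indeed $\prod A_j$.

Now move the polygon by $\dot\phi_j=\sqrt{H(A_j)}$. Then $\dot\theta$ is constant, and Lemma 6(i) gives
$$\frac{d}{d\tau}\arg\lambda=\sum_j\dot\phi_j=S,$$
where $\tau$ is the time. Lemma 7, applied to $\chi^{-1}$, gives
$$n\,d\theta=\mathrm{const}\cdot\frac{d\arg\lambda}{|\lambda-w_1||\lambda-w_2|}.$$
These two equations prove (4).

It remains to compute the coefficients. On $\mathbb T$, the expressions $p(z)=z^2H$ and $q(\lambda)=\lambda^2S^2$ are polynomials:
$$p(z)=h_2+h_1z+\cdots,\qquad q(\lambda)=C^2\prod_{i=1}^2(\lambda-w_i)(1-\bar w_i\lambda).\tag{9}$$
For $z=A_0$ we have $\dot z=iz\sqrt H$, $\dot\lambda=i\lambda S$ and $\lambda=\Phi(z)$. Hence $q(\Phi)=\Phi'^2p$ on $\mathbb T$, and so identically. Differentiating and cancelling $\Phi'$ gives
$$q'(\Phi)=2\Phi''p+\Phi'p' .$$
At $z=0$ we obtain $q(0)=c_2$ and $q'(0)=c_1$. Since $S^2=q(\lambda)/\lambda^2$ is real on $\mathbb T$, the second formula of the theorem follows. ∎

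**Remark.** By (8), $\Phi$ can be computed linearly from any two polygons of the family. Also $\sum A_j=\sum f_i+\overline{\Phi'(0)}\,\lambda$. So, unless the centroid of the vertices is fixed, *the area is proportional to the product of the distances from this centroid to two fixed points.*

## 4. Proof of Theorem 4

**(a)** Normalize $\Gamma=\mathbb T$. If $S$ is constant, then $q(\lambda)=c_0\lambda^2$, and $w_1=w_2=0$ by (9). By (7) this forces $\varepsilon=0$ and then $x_0^n=0$. So $\zeta_1=\zeta_2=0$, and $H$ is constant on $\mathbb T$. Now $h_2=0$ gives $e=0$, and $h_1=0$ gives $I=0$. Conversely, concentric circles carry congruent polygons.

**(b)** Between confocal ellipses the polygons are billiard trajectories, so the first variation of the perimeter vanishes. We prove the converse.

Suppose that $P$ is constant. If $\gamma$ is a circle, then $S=rP/2$ is constant. By (a) the ellipses are then concentric circles, which are confocal. So assume $a>b$.

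*Step 1: the field of the vertices.* Choose Cartesian coordinates in which $\Gamma$ is $x^2/\alpha^2+y^2/\beta^2=1$. Let $\mathbf e_1,\mathbf e_2$ be unit vectors along the axes of $\gamma$, and let $B_0=I+a\cos\vartheta\,\mathbf e_1+b\sin\vartheta\,\mathbf e_2$. The tangent at $B_0$ is $\langle X,\nu\rangle=h$, where
$$\nu=(\nu_1,\nu_2)=\frac{\cos\vartheta}a\,\mathbf e_1+\frac{\sin\vartheta}b\,\mathbf e_2,\qquad h=1+\langle I,\nu\rangle .$$
Put
$$N=|\nu|^2,\qquad M=\alpha^2\nu_1^2+\beta^2\nu_2^2,\qquad\Delta=M-h^2 .$$
These are positive trigonometric polynomials in $\vartheta$ of degree at most 2. The ends $A_0,A_1$ of the chord are
$$\frac{h\,(\alpha^2\nu_1,\beta^2\nu_2)\mp\alpha\beta\sqrt\Delta\,(-\nu_2,\nu_1)}{M},$$
and its length is $L_0=2\alpha\beta\sqrt{\Delta N}/M$.

We work inside the field of quotients of real-analytic functions of $\vartheta\in\mathbb R$. Let $\mathbb F_0=\mathbb R(\cos\vartheta,\sin\vartheta)$ and $\mathbb F=\mathbb F_0(\sqrt\Delta)$.

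The point $B_{j+1}$ is the second intersection of $\gamma$ with the polar of $A_{j+1}$, the first being $B_j$. The point $A_{j+2}$ is the second intersection of $\Gamma$ with the line $A_{j+1}B_{j+1}$. By Vieta's formula and induction, all vertices have coordinates in $\mathbb F$. Thus each side length $L_j$ is a positive analytic function with $L_j^2\in\mathbb F$.

*Step 2: every $L_j$ lies in $\mathbb F$.* Consider the trace from $\mathbb F(L_0,\dots,L_{n-1})$ to $\mathbb F$, divided by the degree of the extension. It is additive and fixes $\mathbb F$. It sends each $L_j\notin\mathbb F$ to zero, because such an $L_j$ has minimal polynomial $X^2-L_j^2$.

Apply it to $P=\sum L_j\in\mathbb R$. We find that the $L_j$ outside $\mathbb F$ have sum zero. They are positive, so there are none. In particular $\sqrt N\in\mathbb F$.

*Step 3: conclusion.* Put $v=\exp(i\vartheta)$. The Laurent polynomial $N$ has four simple zeros, given by $v^2=\bigl((a+b)/(a-b)\bigr)^{\pm1}$. So $\sqrt N\notin\mathbb F_0$, and hence $\sqrt\Delta\notin\mathbb F_0$.

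Write $\sqrt N=F_1+F_2\sqrt\Delta$ with $F_1,F_2\in\mathbb F_0$. Squaring gives $F_1F_2=0$, so $N=F_2^2\Delta$. Therefore $\Delta$ has odd order at each of the four zeros of $N$, and so vanishes there. Since $v^2\Delta$ is a polynomial of degree at most 4, we get $\Delta=cN$ for a constant $c$. That is,
$$h^2=(\alpha^2-c)\nu_1^2+(\beta^2-c)\nu_2^2 .$$
Here $h=h(\nu)$ is the support function of $\gamma$. We have $h(\nu)^2=h(-\nu)^2$ and $h(\nu)+h(-\nu)>0$, so $h>0$. Hence $\gamma$ is the ellipse $x^2/(\alpha^2-c)+y^2/(\beta^2-c)=1$, which is confocal with $\Gamma$. ∎

## 5. Proof of Theorem 3

**(a)** By Theorems 2 and 4(a), $S^2$ is a non-constant trigonometric polynomial of degree at most 2 in $\arg\lambda$. So it takes each value at most four times. Differentiating it gives the quartic.

In the remaining parts we take the axis of symmetry to be the real axis. The reflection acts on the family by $\lambda\mapsto\bar\lambda$. So the symmetric polygons are $\lambda=\pm1$, and $\Phi$ has real Taylor coefficients. The numbers $h_1,h_2,c_1,c_2$ are real, and
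$$S^2=\mathrm{const}+2c_1\operatorname{Re}\lambda+4c_2(\operatorname{Re}\lambda)^2.\tag{10}$$

**(d)** Here $e$ is real, so $c_2\le0$. Then (10) is a non-constant concave polynomial in $\operatorname{Re}\lambda\in[-1,1]$. It attains its minimum only at endpoints.

**(b) and (c).** Let $I=-d\le0$, with the minor axis real. Let $\lambda_+=\Phi(1)\in\{1,-1\}$. For $d>0$, the polygons $\mathcal P_\pm$ correspond to $\pm\lambda_+$. On $\mathbb T$ we have $H=Q(\operatorname{Re}z)$, where
$$Q(x)=(a^2-b^2)x^2+2a^2d\,x+a^2d^2+b^2(1-a^2).$$
This polynomial is positive on $[-1,1]$. Its roots are $(\zeta_i+\zeta_i^{-1})/2$ for the nonzero $\zeta_i$. Its discriminant is
$$4b^2\bigl(a^2d^2-(a^2-b^2)(1-a^2)\bigr).$$

We shall use two facts of hyperbolic geometry.

* Each axis of $E_\varepsilon$ is a geodesic, being the fixed set of an isometric reflection.
* The midpoint of $\zeta$ and $\bar\zeta$ in $\mathbb D$ is real and has the sign of $\operatorname{Re}\zeta$, because half-discs and diameters are convex.

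*Case 1: (5) holds.* The roots of $Q$ are real. Its coefficients are nonnegative, so the roots are less than $-1$. Thus $\zeta_1,\zeta_2\in(-1,0]$, and they are not both zero.

Choose $\psi$ to map the real diameter onto the real axis of $E_\varepsilon$, with $\psi(1)=1+\varepsilon$. Then $x_0\ge2\sqrt\varepsilon$ and $x_0>0$, so $x_0=v+\varepsilon/v$ with $v>0$. Hence
$$D_n(x_0)\ge2\varepsilon^{n/2},\qquad D_n(\psi(1))=1+\varepsilon^n .$$
So $\chi$ maps the real axis of $E_{\varepsilon^n}$ onto the diameter through $\lambda_+$, and (7) gives
$$w_i=-\rho_i\lambda_+\quad\text{with }\rho_1,\rho_2\ge0 .\tag{11}$$
The $\rho_i$ are not both zero, since $S$ is not constant. By (4), $S$ is a strictly increasing function of $\xi=\operatorname{Re}(\lambda/\lambda_+)$. By (10), $S_{\max}^2-S_{\min}^2=4|c_1|$.

*Case 2: (5) fails.* This includes $d=0$. Now $\zeta_2=\bar\zeta_1$ is not real, and $\varepsilon>0$. The number $\operatorname{Re}\zeta_1$ has the sign of the real part of the roots of $Q$, which is the sign of $-d$.

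The real diameter is the perpendicular bisector of $\zeta_1\zeta_2$, so $\psi$ maps it onto the imaginary axis of $E_\varepsilon$. Choose the sign of $\psi$ so that $\psi(1)=i(1-\varepsilon)$. The midpoint $\psi^{-1}(0)$ has the sign of $-d$. Hence $x_0=i(v-\varepsilon/v)$ with $\sqrt\varepsilon\le v<1$, and $v=\sqrt\varepsilon$ exactly when $d=0$. Therefore
$$D_n(x_0)=i^n\Bigl(v^n+(-1)^n\frac{\varepsilon^n}{v^n}\Bigr),\qquad D_n(\psi(1))=i^n\bigl(1+(-1)^n\varepsilon^n\bigr).$$

If $n$ is even, these two numbers are real and of the same sign, and $|D_n(x_0)|\ge2\varepsilon^{n/2}$. So (11) holds again, with the same consequences. This proves (b) and (c) for even $n$.

If $n$ is odd, both numbers lie on the same closed half of the imaginary axis, and $D_n(x_0)=0$ exactly when $d=0$. So $\chi$ maps the imaginary axis of $E_{\varepsilon^n}$ onto the real diameter. It follows that $w_2=\bar w_1\ne w_1$ and that $\chi(0)/\lambda_+$ has the sign of $-d$. Since $\chi(0)$ is the midpoint of $w_1w_2$, the real part of $w=w_1/\lambda_+$ also has the sign of $-d$. By (4),
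$$\frac{S^2}{C^2}=|1+w^2-2w\xi|^2=4|w|^2\xi^2-4(1+|w|^2)(\operatorname{Re}w)\,\xi+|1+w^2|^2 .$$
For $d>0$ the maximum on $[-1,1]$ is attained only at $\xi=1$. This completes (b).

For $d=0$ the maxima are at $\lambda=\pm1$ and the minima at $\lambda=\pm i$. Pairing mirror-image vertices shows that the polygons through $\pm1$ give the values $\lambda=\pm1$, and those through $\pm i$ give the two values $\pm i$. This completes (c). ∎

**Example.** The minor axis in (b) cannot be replaced by the major axis. The triangles inscribed in $\mathbb T$ with orthocenter $f\in(0,1)$ are circumscribed about an ellipse with foci $0$ and $f$. The triangle with a vertex at $\pm1$ has $S^2=(3\mp f)^3(1\pm f)/16$. The value for $\mathcal P_+$, which has a vertex at $-1$, is the smaller one, by $f^3$.

## 6. Two circles in the three geometries

Let $\Gamma,\gamma$ be non-concentric circles in the plane of curvature $\kappa\in\{0,1,-1\}$. Let $\phi$ be the polar angle about $O$, measured from the point of $\Gamma$ farthest from $I$. Let $l$ be the tangent length from $A\in\Gamma$ to $\gamma$. Put
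$$t=l\quad(\kappa=0),\qquad t=\tan_\kappa(l/2)\quad(\kappa=\pm1).$$
Write $l_j,t_j$ for the values at $A_j$, and $l_\pm,t_\pm$ for the largest and smallest values on $\Gamma$. Put $s=\sum_jt_j>0$.

**Lemma 8.** *The family has a parameter $u$ such that*
$$t_j=t_+\operatorname{dn}(u+2Kpj/n),\qquad\gcd(p,n)=1,$$
*where $\operatorname{dn}$ is Jacobi's function with real period $2K$. The polygons $\mathcal P_+$ and $\mathcal P_-$ correspond to $u=0$ and $u=K/n$.*

*Proof.* For $\kappa=0$ this is Jacobi's parametrization. Move the vertices by $\dot\phi=t$, as Lemma 6 allows. From $t^2=R^2+d^2-r^2+2Rd\cos\phi$ we get $\dot t=-Rd\sin\phi$. Hence
$$\dot t^2=c\,(t^2-t_-^2)(t_+^2-t^2)\tag{12}$$
with $c=1/4$.

For $\kappa=\pm1$ use the gnomonic or Klein model centered at $O$. In it geodesics are straight, $\Gamma$ is a Euclidean circle with polar angle $\phi$, and $\gamma$ is an ellipse. The equation of $\gamma$ is $\cos_\kappa^2|IX|=\cos_\kappa^2r$. It becomes quadratic after multiplication by a function of $|OX|$, and this factor is constant on $\Gamma$. Since $\cos_\kappa|IA|=\cos_\kappa r\cos_\kappa l$, the polynomial $H$ is proportional to $\sin_\kappa^2l$ on $\Gamma$. So we may move the vertices by $\dot\phi=\sin_\kappa l$.

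The law of cosines gives $\cos_\kappa l=\alpha-\kappa\beta\cos\phi$ with constants $\alpha$ and $\beta>0$. Hence $\dot l=-\beta\sin\phi$, and
$$\dot l^2=(\cos_\kappa l_--\cos_\kappa l)(\cos_\kappa l-\cos_\kappa l_+).$$
Substitute $\cos_\kappa l=(1-\kappa t^2)/(1+\kappa t^2)$ and $\dot t=\frac12(1+\kappa t^2)\dot l$. This gives (12) with $1/c=(1+\kappa t_-^2)(1+\kappa t_+^2)>0$.

In all three cases $t$ is a non-constant positive analytic solution of (12). So $t=t_+\operatorname{dn}u$, with squared modulus $1-t_-^2/t_+^2$, where $u$ is a rescaled time that vanishes at $\phi=0$. The maximum $t_+$ is attained once per turn, so one turn takes time $2K$. The map $T$ is a translation in $u$ of order $n$, and the reflection in $OI$ is $u\mapsto-u$. The lemma follows. ∎

For $\kappa=0$, parts (i) and (ii) of the next lemma are in [T, Section 7]. They are closely related to the cyclic identities of [KS]. We use the same method of comparing poles as [T].

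**Lemma 9.** *(i) The function $s$ increases strictly from $\mathcal P_-$ to $\mathcal P_+$ along both arcs.*

*(ii) The elementary symmetric function $e_m(t_0,\dots,t_{n-1})$ is constant for even $m$ and a constant multiple of $s$ for odd $m$.*

*(iii) There are fixed polynomials $U_0,V_0$ with $\deg V_0\le n-2$ such that*
$$\prod_j(z-t_jt_{j+1})=U_0(z)+s^2V_0(z).$$
*The coefficient of $z^{n-2}$ in $V_0$ is $-t_1(iK')^2$, where $iK'$ is the usual pole of $\operatorname{dn}$.*

*Proof.* The function $\operatorname{dn}$ is even, has period $2K$, and changes sign under $u\mapsto u+2iK'$. Its poles are simple and form the set $iK'+2K\mathbb Z+2iK'\mathbb Z$. Let
$$\Lambda=(2K/n)\mathbb Z+2iK'\mathbb Z .$$
Translation by $2K/n$ permutes the $t_j$ cyclically. All their poles lie in $iK'+\Lambda$, and at $iK'$ only $t_0$ has a pole.

Consider meromorphic functions of period $2K/n$ whose poles are simple and lie in $iK'+\Lambda$. If such a function has period $2iK'$, it is constant, because an elliptic function cannot have a single simple pole. Those that change sign under $2iK'$ are all multiples of $s$: subtract a multiple of $s$ to cancel the poles, and apply Liouville's theorem. This proves (ii).

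It also shows that $s$ is a multiple of a rescaled dn function with real period $2K/n$ and a pole at $iK'$. The multiple is positive. That function is even and strictly decreasing on $[0,K/n]$, which proves (i).

The product in (iii) is $\Lambda$-periodic. At $iK'$ only the factors $j=-1,0$ can have poles. Also $t_{-1}=-t_1$ there, because $\operatorname{dn}(iK'-v)=-\operatorname{dn}(iK'+v)$. Define
$$V_0(z)=-t_1^2\prod_{j=1}^{n-2}(z-t_jt_{j+1})\Big|_{u=iK'} .$$
Since $s/t_0\to1$ at $iK'$, subtracting $s^2V_0(z)$ from the product leaves at most a simple pole. So the difference does not depend on $u$. ∎

## 7. Proof of Theorem 1

Here $S=rs$, which is not constant by Lemma 9(i). Following [T, Lemma 3.2], take $I=(0,0)$, $O=(d,0)$ and $B_j=r(\cos\omega_j,\sin\omega_j)$. The midpoint of $A_jA_{j+1}$ is the projection of $O$, and $t_jt_{j+1}=R^2-|OB_j|^2$. Hence
$$t_j-t_{j+1}=2d\sin\omega_j,\qquad y_j=r^2-2dr\cos\omega_j,\qquad t_jt_{j+1}=k-y_j .\tag{13}$$
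Eliminating $\omega_j$ gives
$$r^2(t_j^2+t_{j+1}^2)=g-2r^4-y_j^2.\tag{14}$$

**(a)** With $y_j=k-t_jt_{j+1}$, identity (14) holds for complex $u$. Take $j=0$, divide by $t_0^2$, and let $u\to iK'$. This gives $-t_1(iK')^2=r^2$. Now replace $z$ by $k-z$ in Lemma 9(iii), multiply by $(-1)^n$, and use $S=rs$.

**(b)** Put $\eta_j=-r^2(t_j^2+r^2)$. By (13) and (14),
$$\eta_j+\eta_{j+1}=y_j^2-g,\qquad\eta_j\eta_{j+1}=r^4(k^2+g-r^4-2ky_j).$$
So at $y=y_j$ the denominator in (1) is $(1-\eta_jx)(1-\eta_{j+1}x)$, and
$$W_m'(y_j)\,(\eta_j-\eta_{j+1})=(2m+1)\bigl(\eta_j^{m+1}-\eta_{j+1}^{m+1}\bigr).$$

Move the polygon by $\dot\phi_j=t_j$. The normal to a chord bisects its central angle, so $\dot\omega_j=(t_j+t_{j+1})/2$. By (13),
$$\dot y_j=\frac r2\,(t_j^2-t_{j+1}^2)=-\frac{\eta_j-\eta_{j+1}}{2r}.$$
Therefore
$$\frac d{d\tau}\sum_jW_m(y_j)=-\frac{2m+1}{2r}\sum_j\bigl(\eta_j^{m+1}-\eta_{j+1}^{m+1}\bigr)=0 .$$

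For the even powers, write (a) as
$$\prod_j(1-y_jx)=\tilde U(x)+S^2x^2\tilde V(x),\qquad\tilde U(0)=\tilde V(0)=1 .$$
Take logarithms and compare the coefficients of $x^{2m}$ for $m\ge1$. This gives
$$\sum_jy_j^{2m}=2(-1)^mS^{2m}+(\text{a polynomial in }S^2\text{ of degree less than }m).\tag{15}$$
Together with (2), this proves (b).

**(c)** The area takes infinitely many values. So by (b) the quantity can be constant only if $\deg G\le1$. By (15), $\sum y_j^2=-2S^2+\mathrm{const}$, which gives the stated condition. The non-constant polynomials $F$ that satisfy it for some $\mu$ have degree $2$ or odd degree, and all these degrees occur. ∎

## 8. Proof of Theorem 5

**(a)** A right triangle with legs $r$ and $l$ has area $\delta$ given by the classical formula
$$\tan(\delta/2)=\tan_\kappa(r/2)\tan_\kappa(l/2).$$
Each vertex contributes two such triangles to $S$. With $\varrho=\tan_\kappa(r/2)$ we get
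$$S/4=\sum_j\arctan(\varrho t_j).$$
Thus $S/4$ is a continuous argument of the nonzero number $\prod_j(1+i\varrho t_j)$. By Lemma 9(ii) this number equals $\alpha+i\beta s$ with real constants $\alpha,\beta$.

If $\alpha\beta=0$, the argument is a constant multiple of $\pi/2$, so $S$ is a constant in $2\pi\mathbb Z$. If $\alpha\beta\ne0$, then $S$ never lies in $2\pi\mathbb Z$, and
$$\tan\frac S4=\frac\beta\alpha\,s,\qquad\frac{dS}{ds}=\frac{2\sin(S/2)}s .\tag{16}$$
Now apply Lemma 9(i).

**(b)** We have $P=2\sum l_j$. On the sphere $P/4=\sum\arctan t_j$, and the argument of (a) applies with $\varrho=1$.

In the hyperbolic plane, Lemma 9(ii) gives
$$\exp(P/2)=\prod_j\frac{1+t_j}{1-t_j}=\frac{\alpha'+\beta's}{\alpha'-\beta's}$$
with constants $\alpha',\beta'>0$. Hence $\tanh(P/4)=\beta's/\alpha'$, and Lemma 9(i) applies again.

**(c)** By (16) and the proof of (b), both $\tan(S/4)$ and $\tan_\kappa(P/4)$ are nonzero constant multiples of $s$.

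**(d)** The non-Euclidean theorem on the power of a point, applied to $B_j$, gives
$$t_jt_{j+1}=\tan_\kappa\frac{R+|OB_j|}2\,\tan_\kappa\frac{R-|OB_j|}2 .$$
Equivalently,
$$1-\kappa\,t_jt_{j+1}=\frac{2\cos_\kappa R}{\cos_\kappa R+\cos_\kappa|OB_j|}.$$
By Lemma 9(iii), the sum of these numbers is constant, and all their elementary symmetric functions are affine in $s^2$. If $P$ is not constant, then $s$ is proportional to $\tan_\kappa(P/4)$.

**(e)** The areas of regular hyperbolic $n$-gons fill the interval $(0,(n-2)\pi)$. For $n\ge5$, choose circumradii $R_1<R_2$ for which these areas lie in $(0,2\pi)$ and $(2\pi,3\pi)$ respectively.

For $d=0$ the map $T$ is the rotation through $2\arccos(\tanh r/\tanh R)$, and this angle has nonzero derivative in $r$. Apply the implicit function theorem to the condition that the chain starting at $\phi=0$ closes after $n$ steps and one turn. It gives a continuous solution $r(R,d)$ for $R\in[R_1,R_2]$ and small $d$. Since $T$ is conjugate to a rotation, every chain then closes.

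Fix a small $d>0$. The area of $\mathcal P_+$ is continuous in $R$. It is less than $2\pi$ at $R_1$ and lies in $(2\pi,3\pi)$ at $R_2$. At some intermediate radius it equals $2\pi$, and that family has constant area by (a). At $R=R_2$, parts (a) and (b) show that $\mathcal P_+$ has the smallest area and the largest perimeter. ∎
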